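# Optimal Collective Enhancement in Disordered, Partially Polarized Spin Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $N$ randomly placed dipolar spins can enhance the coupling between two remote spin qubits by a factor of order $N$, rather than $\sqrt N$. Between two such ensembles, the enhancement is of order $N^2$ rather than $N$. Both scalings are optimal. The protocol addresses no individual ensemble spin, needs no map of the positions, and works at any fixed nonzero polarization. Global pulses and field gradients turn the disordered interaction into a reversible amplifier, which we prove to be accurate up to a gain of order $\sqrt N$. At fixed spin density, the gate time grows only logarithmically with distance. The results are asymptotic in $N$ and assume ideal, fast pulses.

---

An excitation shared by $N$ spins couples to an outside probe $\sqrt N$ times more strongly than a single spin does. Weimer, Yao, and Lukin proposed using this effect to connect nitrogen-vacancy (NV) qubits in diamond through disordered NV ensembles [1]. For fully polarized ensembles, they predicted an enhancement of $\sqrt N$ between a qubit and an ensemble, and of $N$ between two ensembles. The sums of the available couplings are much larger, of order $N$ and $N^2$.

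Squeezing can close this gap [2,3], and it is known to accelerate oscillator-mediated gates [4]. Yin proved that programmable all-to-all Hamiltonians with multi-body terms give two-qubit gates in time $N^{-1+\delta}$ [5]. Shou *et al.* achieved GHZ encoding with two-body terms in the optimal time $O(\ln N/N)$, with infidelity $O((\ln\ln N)^3/\ln^4N)$ [6]. Both proofs use uniform couplings and pure ancillas. Logarithmic-time transfer with $1/r^3$ interactions is known for pure, individually controlled lattice spins [7], while mixed ancillas can slow transfer down [8]. In disordered solids, close pairs obstruct squeezing [9]. Gap protection [10] and gradient-wound spin spirals [11] mitigate this, with support from spin-wave theory, simulations, and experiments.

In this Letter, we prove that the full enhancement survives both positional disorder and a finite entropy per spin. Two steps are new. The first is a spatial filter that makes all couplings in the ensemble bounded and nonnegative, wherever the spins are. It builds on Fourier filtering [12], spin-1 decoupling [13], and the suppression of close pairs by gradients [11]. The second is an error bound for the resulting amplifier that requires neither permutation symmetry nor purity.

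We do not use the transverse field of Ref. [1], because it supplies no $N$-enhanced gap. The term $\sum_i(\Delta\sigma_z^{(i)}/2+\Omega\sigma_x^{(i)})$ only tilts the quantization axis, so its first excited level is exactly $N$-fold degenerate. At second order, the $W$ state is shifted by $N\Omega^2/\Delta$ through the polarized state and by $-2(N-1)\Omega^2/\Delta$ through doubly excited states. The sum, $-(N-2)\Omega^2/\Delta$, equals the shift of every other singly excited state.

Consider $N$ equally oriented NV centers in a ball of diameter $D$. Two qubits, $a$ and $b$, lie on opposite sides along the NV axis, at distance $R\ge D$ from the center. They are encoded in $m_s=\pm1$ and detuned from the ensemble. Let $X_i,Y_i,Z_i$ act as Pauli matrices on $m_s=\pm1$ and vanish on $m_s=0$. With $\hbar=1$, the secular Hamiltonian is

$$
H_0=V+\sum_{q=a,b}Z_q\sum_iJ_{qi}Z_i+J_{ab}Z_aZ_b,\qquad
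V=\sum_{i<j}J_{ij}\left(Z_iZ_j-\tfrac12F_{ij}\right). \tag{1}
$$

Here $J_{ij}=J_0(1-3\cos^2\vartheta_{ij})/r_{ij}^3$ and $F_{ij}=\sum_{m=\pm1}(|m,0\rangle\langle0,m|+\mathrm{h.c.})$.

We allow three kinds of instantaneous pulses: global three-level rotations of the ensemble, gradient pulses $\exp(-i\sum_i\mathbf k\cdot\mathbf r_iZ_i/2)$, and rotations of either qubit. The ensemble starts in a mixture of states $|s\rangle=|s_1\ldots s_N\rangle$, where the $s_i\in\{1,0,-1\}$ are independent with mean $P>0$.

Our only condition on the positions involves

$$
w_{ij}=\tfrac12(1-3\cos^2\vartheta_{ij})^2\,\frac{r_{ij}}D\,e^{-r_{ij}^2/D^2}\in[0,1],\qquad
\bar w=\frac1{N^2}\sum_{i\ne j}w_{ij}. \tag{2}
$$

Throughout, $C$ and $c$ are positive constants that depend only on lower bounds for $P$ and $\bar w$. For independent uniform positions, the squared angular factor has mean $4/5$ and $r_{ij}/D$ has mean $18/35$. Hence $\mathbb E\bar w>0.07(1-1/N)$. Moving one spin changes $\bar w$ by at most $2/N$, so McDiarmid's inequality gives $\bar w\ge1/20$ except with exponentially small probability.

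**Theorem 1.** *For $C\ln^2N/N\le\varepsilon\le1/4$, the gate $e^{i\pi Z_aZ_b/4}$ can be performed with worst-case infidelity at most $\varepsilon$ in time*

$$
T\le\frac{C}{NJ_0}\left(\frac{R^3}{\varepsilon^{1/4}}+D^3\ln N\right). \tag{3}
$$

*Conversely, any pulse sequence with infidelity at most $1/4$ needs $T\ge cR^3/(NJ_0)$. With a maximally mixed ensemble, it needs $T\ge cR^3/(\sqrt NJ_0)$.*

At fixed error, Eq. (3) is thus optimal up to a constant whenever $\ln N\lesssim(R/D)^3$. For $R=D$, it gives infidelity $1/\ln^4N$ in time $O(\ln N/N)$, in units of $D^3/J_0$. The gate therefore attains the time scaling of Ref. [6] without uniform couplings or pure ancillas. At fixed density, this time grows as $\ln R$, compared with $R^{3/2}$ for a $\sqrt N$ enhancement.

*Filtering the dipolar interaction.—* Call a Hamiltonian *available* if, up to a positive numerical factor, it is an average of $Q^\dagger H_0Q$ over pulse products $Q$. To realize it, draw $Q$ at random, apply it, wait a time $\tau_p$, undo it, and repeat [14]. The averaged channel agrees with the desired one to first order in $\tau_p$. The Taylor remainders add up to at most $4\|H_0\|^2\tau_pT$ in diamond norm. We choose $\tau_p$ to make this smaller than $\varepsilon/2$.

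Define $W_{ij}=w_{ij}/N$, with $W_{ii}=0$, and

$$
H=\tfrac12\sum_{i,j}W_{ij}Y_iX_j. \tag{4}
$$

**Lemma 1.** *The Hamiltonians $\pm(NJ_0/D^3)H$, $\pm Z_q\sum_iJ_{qi}X_i$, and $\pm Z_q\sum_iJ_{qi}Y_i$ are available, with pulse distributions that do not depend on the positions.*

*Proof.* Random flips of the qubits isolate $V$. The qutrit Clifford group is a unitary 2-design [15]: averaging a two-site operator over it projects that operator onto the span of the identity and SWAP. The operator $Z\otimes Z-F/2$ is traceless, and its trace against SWAP is $2-4/2=0$. Thus $V$ averages to zero, as found in Ref. [13]. Omitting the identity from this average makes $-V$ available. Consequently, any real combination of conjugates of $V$ with bounded total weight is available.

Global rotations of the levels $\pm1$ leave $F_{ij}$ invariant. We can therefore form $\sum_{i<j}J_{ij}(X_iX_j+Y_iY_j-2Z_iZ_j)$. Averaging over gradient pulses $\pm\mathbf k$ turns this into

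$$
\sum_{i<j}J_{ij}\left[\cos(\mathbf k\cdot\mathbf r_{ij})(X_iX_j+Y_iY_j)-2Z_iZ_j\right]. \tag{5}
$$

Now write

$$
h(\mathbf r)=\frac{(r^2-3z^2)\,r^2}{2D^4}e^{-r^2/D^2}=\int d^3k\,\tilde h(\mathbf k)\cos(\mathbf k\cdot\mathbf r).
$$

By scaling, $\int|\tilde h|$ is a numerical constant. Integrate Eq. (5) against $\tilde h$. The Ising term drops out because $h(0)=0$, and $J_{ij}h(\mathbf r_{ij})=J_0w_{ij}/D^3$. This leaves

$$
\frac{J_0}{D^3}\sum_{i<j}w_{ij}(X_iX_j+Y_iY_j). \tag{6}
$$

The difference of two rotated copies has the spin structure $(XX+ZZ)-(YY+ZZ)=XX-YY$. A rotation by $\pm\pi/4$ about $z$ gives Eq. (4), with either sign.

For the coupling to $a$, draw $Q$ uniformly from the Clifford group, which removes $V$, and flip $b$ at random. Flip $a$ so that the sign of $Z_a$ has conditional mean $\frac12\mathrm{tr}(XQ^\dagger ZQ)\in[-1,1]$. The average of $(Q^\dagger ZQ)^{\otimes2}$ is $(\mathrm{SWAP}-1/3)/4$, so the result is $\frac18Z_a\sum_iJ_{ai}X_i$. The other cases are identical. ∎

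Let $\Lambda=\|W\|$, so that $\bar w\le\Lambda\le\|W\|_F\le1$, where $\|\cdot\|_F$ is the Frobenius norm. By the Perron–Frobenius theorem, $\Lambda$ is an eigenvalue with a nonnegative unit eigenvector $u$. Since $\Lambda=u^TWu\le(\sum_iu_i)^2/N$,

$$
N_c\equiv\Big(\sum_iu_i\Big)^2\ge\bar wN. \tag{7}
$$

Equation (6) thus has an exact one-excitation eigenmode with extensive participation, of the kind sought in Ref. [1].

*Amplifying the collective coupling.—* For a real vector $f$, write $X(f)=\sum_if_iX_i$, and likewise $Y(f)$. Put $x_i=\sum_jW_{ij}X_j$ and $y_i=\sum_jW_{ij}Y_j$. With $\dot O=i[H,O]$,

$$
\dot X_i=Z_ix_i,\qquad \dot Y_i=-Z_iy_i. \tag{8}
$$

If $Z_i$ could be replaced by $P$, then $X(f)$ would evolve into $X(e^{PWt}f)$ and grow at the rate $\lambda=P\Lambda$. A gain of order $\sqrt N$ would raise the collective coupling from $\sqrt N$ to $N$. The difficulty is to justify this replacement until a finite fraction of the spins has flipped.

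Fix $s$, which we also regard as a diagonal matrix. Spins with $s_i=0$ are inert, and we work in the invariant sector where exactly these spins occupy $m_s=0$. As in rigorous mean-field theory [16], we count excitations above the initial state:

$$
\sigma_i=\tfrac12(X_i+is_iY_i),\quad n_i=\sigma_i^\dagger\sigma_i,\quad
\mathcal N=1+\sum_in_i,\quad \|\psi\|_k=\|\mathcal N^{k/2}\psi\|.
$$

In this sector, $Z_i=s_i(1-2n_i)$.

For a column of operators $O=(O_\mu)$, let $\|O\psi\|^2=\sum_\mu\|O_\mu\psi\|^2$. We write $O\in\eta\,\mathcal O_k$ if $O$ changes $\mathcal N$ by a bounded amount and $\|O\psi\|\le C\eta\|\psi\|_k$. Splitting $O$ into parts that shift $\mathcal N$ by definite amounts gives three rules:

- If $O\in\mathcal O_k$, then $\|O\psi\|_l\le C\|\psi\|_{k+l}$. Hence $\mathcal O_l\mathcal O_k\subset\mathcal O_{k+l}$.
- If $O\in\mathcal O_k$, then $[O,\mathcal N]\in\mathcal O_k$.
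- If $K\in\mathcal O_2$ is Hermitian, then $[\mathcal N^{k/2},K]\in\mathcal O_k$. Gronwall's inequality then gives

$$
\|e^{-iK}\psi\|_k\le C\|\psi\|_k. \tag{9}
$$

Let $\sigma(f)=\sum_if_i\sigma_i$. The Cauchy–Schwarz inequality gives $\sigma(f)^\dagger\sigma(f)\le\|f\|^2(\mathcal N-1)$, and $[\sigma(f),\sigma(f)^\dagger]\le\|f\|^2$. Therefore $\|X(f)\psi\|\le2\|f\|\|\psi\|_1$, and likewise for $Y(f)$. In particular, the columns $x$, $y$, and $\sigma$ belong to $\mathcal O_1$.

Each row of $W$ has norm at most $N^{-1/2}$, and $n_i$ commutes with $x_i$. Hence $\sum_i\|n_ix_i\psi\|^2\le4\|\psi\|_2^2/N$. Also, Cauchy–Schwarz in the occupation basis gives $\|\sum_in_i\chi_i\|^2\le\sum_i\|\chi_i\|_1^2$ for any vectors $\chi_i$. Together these imply

$$
(n_ix_i)_i\in N^{-1/2}\mathcal O_2,\qquad
\sum_if_is_in_ix_i\in\|f\|_\infty N^{-1/2}\mathcal O_3, \tag{10}
$$

and likewise for $y$. Finally, set $\delta=\|W(s-P)W\|_F$. Independence of the $s_i$ gives

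$$
\mathbb E\,\delta^2\le\frac1N,\qquad \mathbb E\|W(s-P)f\|^2\le\frac{\|f\|^2}N. \tag{11}
$$

Fix a gain $G\in[1,\sqrt N]$, and let $t=\lambda^{-1}\ln G$ and $U=e^{-iHt}$. We compare the true evolution with a weakly damped one. The damping is only a device of the proof: it dominates the nonlinear terms while barely changing the state.

**Lemma 2.** *Let $\phi'=(-iH-\gamma\mathcal N)\phi$, where $\gamma(\tau)=Ge^{-\lambda\tau}/N$. If $\delta t\le1$, then for $k=1,\ldots,4$ and $0\le\tau\le t$,*

$$
\|\phi(\tau)\|_k\le Ce^{k\lambda\tau}\|\phi(0)\|_k .
$$

*Proof.* Let $\xi=(x,y)$ and $B=\mathrm{diag}(PW,-PW)$. Define the scalar matrix $S$ by $S\xi=\frac12s(x-isy)$, so that $\|S\|\le1$. Equation (8) gives

$$
\dot x=PWx+W(s-P)WX-2Ws\,(n_ix_i)_i,\qquad \dot\sigma_i=(1-2n_i)(S\xi)_i,
$$

where $X=(X_i)_i$. The equation for $y$ has the same form with the opposite sign. By Eq. (10), the column $A=(\xi,\ \lambda\sigma-S\xi,\ 1)\in\mathcal O_1$ obeys

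$$
\dot A-\mathcal MA\in\delta\,\mathcal O_1+N^{-1/2}\mathcal O_2,\qquad
\mathcal M=\begin{pmatrix}B&0&0\\S(\lambda-B)&0&0\\0&0&0\end{pmatrix}.
$$

The Hermitian part of $\mathcal M$ is at most $\lambda$. To see this, take vectors $p,q$ and put $d=\langle p,(\lambda-B)p\rangle$. Since $0\le\lambda-B\le2\lambda$,

$$
\langle p,Bp\rangle+\mathrm{Re}\langle q,S(\lambda-B)p\rangle
\le\lambda\|p\|^2-d+\|q\|\sqrt{2\lambda d}
\le\lambda\|p\|^2+\tfrac\lambda2\|q\|^2 .
$$

Let $A_k$ be the column of all ordered products of $k$ entries of $A$. By the Leibniz rule,

$$
\dot A_k-\mathcal M_kA_k\in\delta\,\mathcal O_k+N^{-1/2}\mathcal O_{k+1},
$$

where $\mathcal M_k$ is a scalar matrix with Hermitian part at most $k\lambda$.

The column $(\sigma,1)$ equals a scalar matrix of norm at most $C$ times $A$. Moreover, $\sum\|\sigma_{i_1}\cdots\sigma_{i_k}\phi\|^2$ is the expectation of $(\mathcal N-1)\cdots(\mathcal N-k)$. Keeping these products and the constant entry, we obtain

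$$
c\|\phi\|_k\le\|A_k\phi\|\le C\|\phi\|_k,\qquad
\|\mathcal N^{1/2}A_k\phi\|\ge c\|\phi\|_{k+1}.
$$

Commuting $H$ and $\mathcal N$ through $A_k$ now gives

$$
\begin{aligned}
\frac12\frac d{d\tau}\|A_k\phi\|^2
&\le(k\lambda+C\delta+C\gamma)\|A_k\phi\|^2+\frac C{\sqrt N}\|A_k\phi\|\|\phi\|_{k+1}-c\gamma\|\phi\|_{k+1}^2\\
&\le\Big(k\lambda+C\delta+C\gamma+\frac C{\gamma N}\Big)\|A_k\phi\|^2 .
\end{aligned}
$$

The integrals of $\delta$, $\gamma$, and $1/(\gamma N)$ over $[0,t]$ are at most $1$, $1/\lambda$, and $1/\lambda$. Gronwall's inequality completes the proof. ∎

For a vector $v$, write $\hat v=G^{-1}e^{PWt}v$. Below, "rms" means the root mean square over $s$.

**Lemma 3.** *Let $m\in\{1,2\}$. Let $K$ be a bounded real multiple of an average of products $X(v_1)\cdots X(v_m)$, chosen independently of $s$, with $\|v_j\|_\infty\le N^{-1/2}$. Obtain $\hat K$ by replacing each $v_j$ with $\hat v_j$. For unit vectors $\psi$, possibly depending on $s$, with $\|\psi\|_4\le C$,*

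$$
\mathrm{rms}\,\big\|\big(U^\dagger e^{-iK/G^m}U-e^{-i\hat K}\big)\psi\big\|
\le C\left(\frac{G^2}N+\frac{\ln N}{\sqrt N}\right). \tag{12}
$$

*The same holds with $X\to Y$ and $U\to U^\dagger$.*

*Proof.* By Eq. (11), the event $\delta t>1$ has probability at most $t^2/N$. It contributes at most $2t/\sqrt N$ to the rms, so we may assume $\delta t\le1$.

Define $K(\tau)$ by replacing each $v$ with $f(\tau)=G^{-1}e^{PW(t-\tau)}v$. Then $K(0)=\hat K$ and $K(t)=K/G^m$. We have

$$
\|f(\tau)\|\le e^{-\lambda\tau},\qquad \|f(\tau)\|_\infty\le Ce^{-\lambda\tau}N^{-1/2}. \tag{13}
$$

The second bound follows from $e^{PWr}v=v+P\int_0^rWe^{PWr'}v\,dr'$ and $\|Wg\|_\infty\le N^{-1/2}\|g\|$.

Apply the derivation $\mathcal D=\partial_\tau+i[H,\cdot\,]$. The leading terms cancel:

$$
\mathcal DX(f)=X\big(W(s-P)f\big)-2\sum_if_is_in_ix_i .
$$

Equations (10), (11), and (13) then give

$$
\mathcal DK(\tau)\in e^{-m\lambda\tau}\left[\eta(\tau)\,\mathcal O_m+N^{-1}\mathcal O_{m+2}\right],\qquad \mathrm{rms}\,\eta(\tau)\le CN^{-1/2}.
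$$

Take $\phi$ from Lemma 2 with $\phi(0)=\psi$, and set $\Phi(\tau)=e^{iH\tau}e^{-iK(\tau)}\phi(\tau)$. Duhamel's formula, Eq. (9), and Lemma 2 give

$$
\|\Phi'\|\le\sup_{0\le r\le1}\|(\mathcal DK)e^{-irK(\tau)}\phi\|+\gamma\|\phi\|_2
\le C\left(\eta+\frac{e^{2\lambda\tau}+Ge^{\lambda\tau}}N\right).
$$

Integration bounds the rms of $\|\Phi(t)-\Phi(0)\|$ by the right side of Eq. (12). Removing the damping costs

$$
\|\phi(t)-U\psi\|\le\int_0^t\gamma\|\phi\|_2\,d\tau\le CG^2/N .
$$

Finally, $H\to-H$ exchanges the roles of $X$ and $Y$ in Eq. (8). In Lemma 2, it only changes the signs of $B$ and $S$. ∎

*Experimental requirements and decoherence.—* The filter uses wave vectors of order $1/D$, so the gradients never have to resolve individual spins. Only two durations need calibration on a given sample: the squeezing time and the coupling time. Pulsed gradients have already been combined with global control in NV ensembles [11]. However, our constants are not optimized and our sufficient pulse rate is very high. We claim no advantage at the value $N=100$ considered in Ref. [1].

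Bounded classical detunings, with any time dependence, can be refocused. During the coupling steps, the random pulses already remove them. For the squeezing steps, add an average over $\{\pm1,\pm iX,\pm iY,\pm iZ\}$ on the levels $\pm1$, which preserves $XX-YY$. Any one-body term then reduces to a function of the conserved occupation of $m_s=0$ and contributes only a phase. The error bound $4\|H_0\|^2\tau_pT$ still applies, with the detunings included in $H_0$.

Markovian noise is not refocused. If each spin has a dissipator of diamond norm at most $\kappa$, the added error is at most $(N+2)\kappa T$. At fixed geometry and $\varepsilon$, this grows only as $\ln N$, whereas the relaxation error in Ref. [1] grows as $\sqrt N$. On the other hand, this bound is no smaller than the error of a direct dipolar gate, and a $W$ state has the better bound under purely Markovian dephasing. The advantage that we establish is one of speed.

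*Remote quantum gates.—* We first use one ensemble as a bus. The sequence is a geometric phase gate [17] with amplified displacements, as proposed for trapped ions by Ge *et al.* [4].

*Proof of Theorem 1.* Since $R\ge D$, all $J_{qi}$ have the same sign, and $10/27\le|J_{qi}|R^3/J_0\le16$. The vectors

$$
v_{q,i}=\frac{|J_{qi}|R^3}{16J_0\sqrt N}
$$

therefore have entries between $1/(44\sqrt N)$ and $1/\sqrt N$. The matrix $e^{2PWt}$ is positive definite and has nonnegative entries. Equation (7) thus gives

$$
\hat v_a\cdot\hat v_b\ge\frac{\mathbf 1^Te^{2PWt}\mathbf 1}{44^2NG^2}\ge\frac{N_c}{44^2N}\ge c, \tag{14}
$$

where $\mathbf 1$ is the all-ones vector. We can therefore choose $\alpha\le C$ with $2\alpha^2P\,\hat v_a\cdot\hat v_b=\pi/4$. Apply $\mathcal Y_+\mathcal X_+\mathcal Y_-\mathcal X_-$, where

$$
\mathcal X_\pm=U^\dagger e^{\pm i\alpha Z_aX(v_a)/G}U,\qquad
\mathcal Y_\pm=Ue^{\pm i\alpha Z_bY(v_b)/G}U^\dagger .
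$$

Both $Z_a$ and $Z_b$ are conserved and can be treated as numbers. Lemma 3 replaces the four factors, one at a time, by their ideal versions. Its hypothesis holds for each intermediate ideal state by Eq. (9).

The ideal sequence factorizes over the spins. Put $p_i=\alpha Z_a\hat v_{a,i}$ and $q_i=\alpha Z_b\hat v_{b,i}$, which are $O(N^{-1/2})$ by Eq. (13). Then

$$
e^{iq_iY_i}e^{ip_iX_i}e^{-iq_iY_i}e^{-ip_iX_i}=e^{2ip_iq_iZ_i}+O(N^{-3/2}).
$$

Up to $O(N^{-1/2})$, the ensemble returns to $|s\rangle$ with the phase $2\sum_ip_iq_is_i$. This phase has mean $\pi Z_aZ_b/4$ and variance $O(1/N)$.

The infidelity is at most the mean squared norm error. For any input, including one entangled with a reference, it is therefore at most

$$
C\left(\frac{G^4}{N^2}+\frac{\ln^2N}N\right). \tag{15}
$$

Choose $G=c\,\varepsilon^{1/4}\sqrt N$ to make this smaller than $\varepsilon/2$. By Lemma 1, each of the eight squeezing steps takes at most $CD^3\ln N/(NJ_0)$. Each of the four coupling steps takes at most $CR^3/(G\sqrt NJ_0)$. This proves Eq. (3).

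The converse uses a standard argument; see Ref. [18] for related bounds. Let $H_a$ collect the couplings of qubit $a$. Deleting them changes the evolution by at most $T\|H_a\|$ and leaves $a$ unentangled. On the input $|{+}{+}\rangle$, the target is maximally entangled, so the fidelity without $H_a$ is at most $1/2$. Hence $T\|H_a\|\ge1/4$, while $\|H_a\|\le CNJ_0/R^3$.

For a maximally mixed ensemble, the rms change of the output vector is at most $2T$ times the normalized Hilbert–Schmidt norm of $H_a$. That norm is at most $C\sqrt NJ_0/R^3$. ∎

A second architecture uses two ensembles of $N$ spins each, with centers a distance $L\ge2D$ apart along the NV axis. They have the same polarization and separate controls, and are mutually detuned so that they interact through $\sum J_{ij}Z_iZ_j$. Each qubit sits at distance $R$ from its own ensemble, on the outer side.

**Theorem 2.** *For $\varepsilon$ as in Theorem 1, the same gate can be performed in time*

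$$
T\le\frac C{J_0}\left(\frac{L^3}{\varepsilon^{1/2}N^2}+\frac{R^3\varepsilon^{-1/4}+D^3\ln N}N\right). \tag{16}
$$

*Any pulse sequence with infidelity at most $1/4$ needs $T\ge cL^3/(N^2J_0)$.*

*Proof.* Independent Clifford pulses decouple either ensemble, so Lemma 1 applies to each. Now draw the two Clifford pulses $Q,Q'$ with relative weight

$$
1\pm\tfrac14\mathrm{tr}(YQ^\dagger ZQ)\,\mathrm{tr}(YQ'^\dagger ZQ').
$$

The marginals are uniform, so the internal interactions vanish. With the qubits flipped at random, what remains is $\pm\frac1{64}\sum J_{ij}Y_iY_j$, where $i$ and $j$ lie in the first and second ensemble, respectively.

Lemmas 2 and 3 use only that $W$ is real and symmetric, with zero diagonal, entries bounded by the inverse spin number, and norm at least $c$. They therefore apply to all $2N$ spins with a block-diagonal $W$. We rescale its blocks by constants to give them equal norms.

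On the relevant separations, $J(\mathbf r)$ has one sign and magnitude of order $J_0/L^3$. After multiplication by a smooth cutoff on the scale $L$, its Fourier transform has $L^1$ norm $CJ_0/L^3$. Expanding in sines and cosines shows that

$$
K=\sum M_{ij}Y_iY_j,\qquad M_{ij}=\frac{c\,|J_{ij}|L^3}{NJ_0},
$$

is an average of products $Y(v)Y(v')$ as required by Lemma 3, with one factor on each ensemble.

For $\mu,\nu=\pm1$, let $\mathcal R_{\mu\nu}=e^{-i\mu Z_aX(\hat v_a)}e^{-i\nu Z_bX(\hat v_b)}$, where each $v_q$ is supported on the ensemble next to $q$. By Lemma 3, we can implement

$$
\prod_{\mu,\nu}\mathcal R_{\mu\nu}^\dagger\,e^{i\alpha\mu\nu\hat K}\,\mathcal R_{\mu\nu}
$$

with the error (12). For $f=\hat v$ on the first ensemble and $p_i=\mu Z_a\hat v_{a,i}$,

$$
\mathcal R_{\mu\nu}^\dagger Y(f)\mathcal R_{\mu\nu}
=\sum_if_i(Y_i\cos2p_i-Z_i\sin2p_i)
=Y(f)-2\mu Z_aP\,f\cdot\hat v_a+E .
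$$

Expanding the sine and cosine and inserting $Z_i=s_i(1-2n_i)$ shows that $E$ equals $-2\sum_if_ip_i(s_i-P)$ plus a term in $N^{-1}\mathcal O_2$. Thus $E\in\eta\,\mathcal O_2$, with $\eta\le C$ and $\mathrm{rms}\,\eta\le CN^{-1/2}$. The second ensemble is treated in the same way.

Dropping these remainders changes each exponent by a term in $\eta\,\mathcal O_4$. By Duhamel's formula and Eq. (9), this costs $CN^{-1/2}$ in rms. The remaining exponents commute, and their signed sum gives the phase

$$
16\alpha P^2Z_aZ_b\,G^{-4}\,v_a^Te^{2PWt}Me^{2PWt}v_b .
$$

Since $M_{ij}\ge c/N$, the argument of Eq. (14), applied to each block, bounds the coefficient of $\alpha Z_aZ_b$ below by $c$. A bounded $\alpha$ therefore gives the phase $\pi Z_aZ_b/4$, with infidelity bounded by Eq. (15).

Each step coupling the ensembles takes at most $CL^3/(G^2NJ_0)$. The previous choice of $G$ gives Eq. (16). For the converse, repeat the deletion argument across the midplane, where the couplings have total norm at most $CN^2J_0/L^3$. ∎

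In summary, disordered dipolar ensembles under global control can reach the largest collective enhancement that their couplings permit: $N$ for a qubit and an ensemble, and $N^2$ for two ensembles. Any fixed polarization suffices, whereas a maximally mixed ensemble cannot exceed $\sqrt N$ as a bus. It remains open whether the logarithmic squeezing time is necessary for dipolar interactions, and how much of the gain survives at realistic pulse rates and ensemble sizes.
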